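\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\def\R{\mathbb R}
\def\CC{\mathcal C}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Flat and almost flat Minkowski norms]{Flat and almost flat Minkowski norms via affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Minkowski norm through a family of torsion-free affine connections depending on a complex parameter. We first prove that, in dimension $n\ge3$, a norm of class $W^{3,p}$, $p>n-1$, with flat Hessian metric is Euclidean. This settles the Laugwitz problem for $C^3$ and $C^{2,1}$ norms; the known results for $n\ge4$ require at least four derivatives. We then combine this rigidity with an integral Bochner formula to obtain curvature and eigenvalue pinching theorems for norms with bounded Cartan tensor. Reversibility is never assumed.
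\end{abstract}
\maketitle

\section{Introduction}

A Minkowski norm $F$ on $\R^n$ carries a natural Riemannian metric on $\R^n\setminus\{0\}$, the Hessian $g$ of $E=\frac12F^2$. A classical theorem of Brickell \cite{Br}, see also Schneider \cite{Sc}, says that a smooth reversible norm with flat $g$ is Euclidean when $n\ge3$. Laugwitz \cite[p.~70]{La} conjectured that reversibility is unnecessary.

For smooth norms the conjecture has just been proved. After work of Xu--Matveev \cite{XM} on norms with symmetries, Mao--Zhou treated $n=3$ (see the account in \cite{LL}), Li--Liu \cite{LL} treated real-analytic norms, and \cite{Sm} treated smooth norms for $n\ge4$. The problem at finite regularity was taken up in \cite{Fi}. That paper handles distributional flatness for $n=3$. For $n\ge4$ it starts from $E\in C^4$, and its argument also uses fifth weak derivatives near certain degenerate points. However, the curvature of $g$ involves only three derivatives of $E$, and limits of norms with bounded Cartan tensor are only $C^{2,1}$. To our knowledge, the problem has remained open in both classes $C^3$ and $C^{2,1}$ for $n\ge4$.

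Our approach comes from Li--Xia \cite{LX}. They embed the Levi-Civita connection in a family of torsion-free affine connections, compute the curvature of each member, and run the Bochner technique with a parallel volume form and a vector field with symmetric derivative. We use a family adapted to $F$, and we let its parameter tend to infinity and take complex values.

Throughout, $n\ge3$, $m=n-1$ and $m<p<\infty$. A \emph{Minkowski norm of class $W^{3,p}$} is a function $F=\sqrt{2E}$, where $E\in W^{3,p}_{loc}(\R^n\setminus\{0\})$ is positively $2$-homogeneous and $g=(E_{ij})$ is positive definite. By homogeneity and Morrey's inequality on the sphere, $g$ is continuous. The Levi-Civita connection of $g$ is $d+\G$, where $\G=\frac12g^{-1}dg$. For $t\in\mathbb C$, set
\begin{equation}\label{Dt}
D^t=d+(1-t)\G .
\end{equation}
Its curvature is (see Proposition \ref{curv} below)
\begin{equation}\label{Rt}
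R^t=(1-t^2)R,\qquad R=d\G+\G\wedge\G .
\end{equation}
For $t=1$ we recover the affine structure of $\R^n$, and for $t=-1$ that of the dual space, pulled back by the Legendre map. These two members are always flat. All members are flat exactly when $g$ is.

Our main result reads as follows.

\begin{theo}\label{main}
Let $F$ be a Minkowski norm of class $W^{3,p}$ on $\R^n$, where $n\ge3$ and $p>n-1$. If $R=0$ in the sense of distributions, then $F$ is Euclidean.
\end{theo}

In particular, Theorem \ref{main} applies to all $C^3$ and all $C^{2,1}$ norms. Some regularity is needed. For the $C^{1,1}$ energy $E=\frac12|y|^2+\frac12\max(y_1,0)^2$, stretching one half-space makes $g$ Euclidean, although $E$ is not quadratic.

We describe the proof briefly. The parallel transport $M_t(y,x)$ of $D^t$ is an entire function of $t$. It is unitary for imaginary $t$, and it obeys a maximum principle for real $t$. Its exponential growth rates give a continuous map from $S^m$ to $\R^m$. If $F$ is not Euclidean, this map has local degree $\pm1$ somewhere, while its total degree is zero. We obtain two distinct points with $M_t(y,x)=e^{ct}I$ for all $t$, and then show that this is incompatible with the behavior on the two axes. The Cartan tensor is never differentiated.

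Theorem \ref{main} holds in a class that is closed under limits, so it has consequences for smooth norms. Let $\Sigma=\{F=1\}$ be the indicatrix, $\sigma=g|_\Sigma$, and $\CC=\frac12(E_{ijk})$ the Cartan tensor.

\begin{theo}\label{pinch}
Let $n\ge3$, $\Lambda,\e>0$ and $t\in\R\setminus\{\pm1\}$. There is $\delta>0$ with the following property. Let $F$ be a smooth Minkowski norm on $\R^n$ with $|\CC|_g\le\Lambda$ on $\Sigma$ and $\operatorname{diam}(\Sigma,\sigma)\le\Lambda$. Assume one of the following.
\begin{itemize}
\item[(i)] {\bf Curvature pinching:} $\int_\Sigma|R|_g\,dv_\sigma\le\delta$.
\item[(ii)] {\bf Eigenvalue pinching:} $Ric^t\ge(m-1-\delta)\sigma$ and $\lambda_n(\Delta_t)\le m+\delta$.
\end{itemize}
Then $(1-\e)g_0\le g\le(1+\e)g_0$ for some constant inner product $g_0$.
\end{theo}

Here $Ric^t$ and $\Delta_t$ are the Ricci curvature and the Laplacian induced on $\Sigma$ by $D^t$, see Definition \ref{lap}. The number $\lambda_n$ is the $n$-th nonzero eigenvalue.

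\begin{rema}\
\begin{itemize}
\item[(i)] For $t=\pm1$, every norm satisfies (ii) with $\delta=0$. This is the centro-affine Lichnerowicz estimate of Milman \cite{Mi}. For $t=0$, condition (ii) is the hypothesis of Petersen \cite{Pe}, whose conclusion concerns the metric $\sigma$ and not the norm.
\item[(ii)] The connections \eqref{Dt} are the $\alpha$-connections of information geometry \cite{AN}. Flat pencils of this kind are standard for Frobenius manifolds \cite{Du}. The reduction to a commuting cubic form on the round sphere is also used in \cite{Sm}. The functions $r_i$ in Section \ref{sec4} imitate the retraction of a building of non-archimedean norms onto an apartment \cite{GI,BT}.
\item[(iii)] For $n=3$, Theorem \ref{main} overlaps with \cite{Fi}. We do not know whether the range $p>n-1$ is optimal, and we do not treat Hessians that are merely H\"older continuous.
\end{itemize}
\end{rema}

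The theorems of Myers and Bishop bound the diameter and the volume, so Theorem \ref{pinch} (i) gives the following.

\begin{coro}
Given $n\ge3$ and $\Lambda,\e>0$, there is $\delta>0$ with the following property. If a smooth Minkowski norm has $|\CC|_g\le\Lambda$ on $\Sigma$, and the sectional curvatures of $\sigma$ lie in $[1-\delta,1+\delta]$, then $(1-\e)g_0\le g\le(1+\e)g_0$ for some constant inner product $g_0$.
\end{coro}

Section \ref{sec2} collects classical facts and fixes notation. Section \ref{sec3} studies parallel transport when the family is flat. Theorem \ref{main} is proved in Section \ref{sec4}, and Theorem \ref{pinch} in Section \ref{sec5}. The curvature computation is in the Appendix.

\section{Preliminaries and notations}\label{sec2}

\subsection{Classical results}
Let $S$ be the Euclidean unit sphere in $\R^n$, and let $\theta=1-m/p$. Functions on $S$ are identified with $0$-homogeneous functions unless stated otherwise.

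\smallskip
\noindent{\bf Sobolev maps.} On a ball $B\subset S$ of radius $r$, Morrey's inequality gives $\operatorname{osc}_Bh\le Cr^\theta\|dh\|_{L^p(B)}$. A continuous map in $W^{1,p}(S,S)$ whose Jacobian vanishes almost everywhere has an image of measure zero \cite{MM}.

\smallskip
\noindent{\bf Pfaff systems} \cite{Ma}. Let $A$ be a matrix-valued $1$-form of class $L^p$ on a simply connected domain of dimension $m<p$, with $dA+A\wedge A=0$ in distributions. Then $dY=YA$ has a unique $W^{1,p}_{loc}$ solution with a prescribed value at one point. By patching, the same holds on $S$. Invertible initial values give invertible solutions, as one sees by also solving $dY'=-AY'$.

\smallskip
\noindent{\bf Entire functions.} Let $\mathcal R$ be the ring of entire functions satisfying a bound $|\varphi(t)|\le Ce^{C|\Re t|}$. Put
\[
\nu(\varphi)=\limsup_{t\to+\infty}t^{-1}\log|\varphi(t)| .
\]
The Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{Bo} gives
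\begin{equation}\label{PL}
|\varphi(t)|\le e^{\nu(\varphi)\Re t}\sup_{i\R}|\varphi|\qquad(\Re t\ge0).
\end{equation}
We will use three facts.
\begin{itemize}
\item[(E1)] If $\varphi(t)$ and $\varphi(-t)$ both have $\nu\le0$, then $\varphi$ is constant.
\item[(E2)] If $\varphi(0)=1=\sup_{i\R}|\varphi|$, then $\Re\varphi'(0)\le\nu(\varphi)$.
\item[(E3)] $\nu$ is finite on nonzero elements, and $\nu(\varphi\chi)=\nu(\varphi)+\nu(\chi)$.
\end{itemize}
The first two follow from \eqref{PL}, by Liouville's theorem and by letting $t\to0^+$ respectively. For the third, \eqref{PL} and the Paley--Wiener--Schwartz theorem identify $\nu(\varphi)$ with the right endpoint of the support of the distribution whose Laplace transform is $\varphi$. Then (E3) is Titchmarsh's theorem of supports; see \cite[Theorems 7.3.1 and 4.3.3]{Ho}.

Hence $\nu$ extends additively to the fraction field $\mathbb F$ of $\mathcal R$. It satisfies $\nu(\varphi+\chi)\le\max(\nu(\varphi),\nu(\chi))$, with equality if the two values differ. For a vector or a matrix, $\nu$ denotes the maximum over the entries.

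\subsection{Notations under the affine connections}
In coordinates, $\G^k_{ij}=g^{kl}\CC_{ijl}$, so every $D^t$ is torsion-free. Homogeneity gives $\G_vy=\G_yv=0$ at the point $y$. In particular, $\G$ is the pullback of an $L^p$ form on $S$.

\begin{defi}\label{lap}
Let $F$ be smooth, let $t$ be real, and let $\nabla$ be the Levi-Civita connection of $\sigma$. On $\Sigma$ we put
\[
\nabla^t=\nabla-t\,\CC,\qquad d\mu_t=(\det g)^{-t/2}dv_\sigma,\qquad \Delta_tf=\tr(\nabla^t\nabla f).
\]
We write $Ric^t$ for the Ricci curvature of $\nabla^t$.
\end{defi}

\begin{prop}\label{curv}
For a norm of class $W^{3,p}$,
\[
R=\tfrac12d\G=-\G\wedge\G,\qquad R^t=(1-t^2)R .
\]
If $F$ is smooth and $t$ is real, then $\mu_t$ is $\nabla^t$-parallel. Moreover, for $X,Y$ tangent to $\Sigma$,
\begin{gather}
D^t_XY=\nabla^t_XY-\sigma(X,Y)y,\qquad D^t_Xy=X,\label{gauss}\\
Ric^t=(m-1)\sigma+(1-t^2)\big(Ric-(m-1)\sigma\big).\nonumber
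\end{gather}
\end{prop}

The proof is given in the Appendix.

\section{Parallel transport for the flat connections}\label{sec3}

In this section and the next, $F$ satisfies the hypotheses of Theorem \ref{main}. Fix $y_*\in S$. By \eqref{Rt}, we can solve
\[
d\Phi_t=(1-t)\Phi_t\G,\qquad \Phi_t(y_*)=g(y_*)^{1/2},
\]
on $S$ for every $t\in\mathbb C$. Since $\G y=0$, the $1$-homogeneous map $X_t=\Phi_ty$ is $C^1$, with differential $\Phi_t$.

The matrix $\Phi_0g^{-1}\Phi_0^T$ has zero derivative, so $\Phi_0^T\Phi_0=g$. Thus $X_0$ is a local isometry into Euclidean space. It induces a covering of $S$, so it is a $C^1$ diffeomorphism of $\R^n\setminus\{0\}$.

From now on we use the Euclidean coordinates given by $X_0$, and $S$ is the unit sphere in these coordinates. Set $\Psi_t=\Phi_t\Phi_0^{-1}$ and $K=\Phi_0\G\Phi_0^{-1}$. Then
\begin{equation}\label{Psi}
d\Psi_t=-t\Psi_tK,\qquad X_t(x)=\Psi_t(x)x,\qquad dX_t=\Psi_t ,
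\end{equation}
and $\Psi_t=I$ at the base point. The form $K\in L^p(S)$ is the Cartan tensor in the new coordinates. Almost everywhere,
\begin{equation}\label{alg}
\<K_vw,w'\>\text{ is totally symmetric},\qquad K_vx=0,\qquad [K_v,K_w]=0 .
\end{equation}
We must show that $K=0$. The parallel transport of $D^t$ is
\[
M_t(y,x)=\Psi_t(y)^{-1}\Psi_t(x),\qquad d_yM_t=tKM_t .
\]

\begin{lemm}\label{basic}
Let $x,y\in S$.
\begin{itemize}
\item[(i)] $\Psi_t^{-1}=\Psi_{-t}^T$ and $M_t(y,x)^T=M_{-t}(x,y)$.
\item[(ii)] If $x,y$ lie in a ball of radius $r$ and $\ell=Cr^\theta\|K\|_{L^p}$, then
\[
\|M_t(y,x)\|\le e^{\ell|\Re t|},\qquad \|M_t(y,x)-I\|\le\ell|t|e^{\ell|t|}.
\]
\item[(iii)] The entries of $M_t(y,x)$ belong to $\mathcal R$, and $\partial_tM_t(y,x)|_{t=0}=H(y)-H(x)$. Here $H\in W^{1,p}(S)$ satisfies $dH=K$ and is the Hessian of $\frac12\<H(x)x,x\>$.
\item[(iv)] For imaginary $t$, $M_t(y,x)$ is unitary and $|M_t(y,x)x-x|\le2|x-y|$.
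\end{itemize}
\end{lemm}

\begin{proof}
Since $K$ is symmetric, $\Psi_t\Psi_{-t}^T$ is constant. This gives (i).

A nonzero solution of $dz=tKz$ satisfies $|d\log|z||\le|\Re t|\,|K|$. Apply Morrey's inequality to $\log|z|$, and then to $M_t(\cdot,x)$, to get (ii).

Next, $d(\Psi_t\Psi_s^{-1})=(s-t)\Psi_tK\Psi_s^{-1}$. With (ii), this shows that $t\mapsto\Psi_t\in W^{1,p}$ is continuous, and then that it is complex differentiable. Put $H=-\partial_t\Psi_t|_{t=0}$. Differentiating \eqref{Psi} in $t$ gives $dH=K$ and $d(Hx)=H\,dx$. As $H$ is symmetric, (iii) follows.

For imaginary $t$ we have $\overline{\Psi_t}=\Psi_{-t}$, so $\Psi_t$ is unitary and $X_t$ is $1$-Lipschitz. Hence
\[
|M_t(y,x)x-y|=|X_t(x)-X_t(y)|\le|x-y|,
\]
which gives (iv).
\end{proof}

Now let $t$ be real, and let $z=M_t(\cdot,x)a$ with $a\in\R^n\setminus\{0\}$. The function $f(y)=\<z(y),y\>$ equals $\<\Psi_t(x)a,X_{-t}(y)\>$. So $z$ is the Euclidean gradient of the $1$-homogeneous function $f$, and its spherical gradient is $\nabla f=z-fy$. On $S$, the equation $dz=tKz$ becomes the affine Obata equation $\nabla^2f-tK(\nabla f)=-fI$. The next lemma adapts Hadamard's argument for ovaloids.

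\begin{lemm}\label{max}
For real $t$ and all $x,y\in S$,
\begin{equation}\label{convex}
\<M_t(y,x)x,y\>\le1 .
\end{equation}
Moreover, every $f$ as above satisfies, at every point of $S$,
\begin{equation}\label{grad}
|\nabla f|\le|f|+C(1+|t|)^{1/\theta}\big(\max_Sf-f\big),
\end{equation}
where $C$ does not depend on $t$ or $f$.
\end{lemm}

\begin{proof}
Let $w$ be a critical point of $f|_S$. Then $z(w)=f(w)w$, and $f(w)\ne0$ because $z$ has no zeros. By \eqref{alg}, $dz=tK(z-f(w)y)$. On the ball of radius $r$ about $w$, Morrey's inequality therefore gives
\[
\sup|z-z(w)|\le C_tr^\theta\big(\sup|z-z(w)|+r|f(w)|\big).
\]
Hence $z-z(w)=O(r^{1+\theta})$ and $f(y)=f(w)\<w,y\>+O(r^{2+\theta})$. It follows that $w$ is an isolated critical point. It is a strict local maximum if $f(w)>0$, and a strict local minimum otherwise.

Consider an increasing pseudo-gradient flow of $f$ on the complement of the finite critical set. Every orbit converges to a local maximum. The basins of the local maxima are open, nonempty and disjoint. Their union is connected, since $m\ge2$. So there is exactly one local maximum. If $z(x)=x$, it is the point $x$, and \eqref{convex} follows.

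For \eqref{grad}, use Lemma \ref{basic} (ii) to choose $r=c(1+|t|)^{-1/\theta}\le\frac14$ such that $\|M_t-I\|\le\frac14$ on balls of radius $r$. Leave a point $w$ along the unit speed great circle in the direction of $\nabla f(w)$. Up to time $r$, the derivative of $f$ is at least
\[
|\nabla f(w)|-\tfrac12|z(w)|\ge\tfrac12\big(|\nabla f(w)|-|f(w)|\big).
\]
Integrating gives \eqref{grad}.
\end{proof}

By the rank of $K$ at $x$ we mean the rank of the map $v\mapsto K_v$ on $T_xS$.

\begin{prop}\label{rank}
If $K\neq0$, then $K$ has rank $m$ on a set of positive measure.
\end{prop}

\begin{proof}
We first claim that there are no points $x_j\in S$ and weights $a_j>0$ such that $\sum a_jx_j=0$ and $\Psi_t(x_j)=\Psi_t(x_1)$ for all $t$ and $j$.

Suppose there are. For $y\in S$, put $k_j(t)=\<M_t(y,x_j)x_j,y\>$. Then $\sum a_jk_j=0$, and $k_j\le1$ on $\R$ by \eqref{convex}. So $k_1$ is bounded on $\R$, and it is constant by (E1). Thus $\<M_t(y,x_1)x_1,y\>=\<x_1,y\>$ for all $y$. Taking gradients gives $M_t(y,x_1)x_1=x_1$, so $K_vx_1=0$ for all $v$. By symmetry, $\partial_{x_1}H=0$. Since $H$ is continuous and $0$-homogeneous,
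\[
H(y)=\lim_{\tau\to\infty}H(y+\tau x_1)=H(x_1)
\]
for $y\notin\R x_1$. Hence $K=0$, a contradiction. This proves the claim.

Let $\Theta=(\Psi_1,\Psi_{1/2},\dots,\Psi_{1/N})$. For large $N$, no fiber of $\Theta|_S$ contains the origin in its convex hull. Otherwise Carath\'eodory's theorem, compactness and analyticity in $t$ would contradict the claim. So each fiber lies in an open hemisphere. A partition of unity then gives a smooth $\R^n$-valued map $b$, defined near $\Theta(S)$, with $\<b(\Theta(x)),x\>>0$ on $S$.

The map $b\circ\Theta/|b\circ\Theta|$ belongs to $W^{1,p}(S,S)$ and is homotopic to the identity. It is therefore onto, and its Jacobian is nonzero on a set of positive measure. By \eqref{Psi}, its differential vanishes on every $v$ with $K_v=0$. The assertion follows.
\end{proof}

\section{Rigidity of flat norms}\label{sec4}

Assume that $K\ne0$. By Proposition \ref{rank}, there is an $L^p$-Lebesgue point $\bar x\in S$ of $K$ at which \eqref{alg} holds and the rank is $m$.

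At $\bar x$, the matrices $K_v$ have a common orthonormal eigenbasis $e_0=\bar x,e_1,\dots,e_m$. For $j\neq i$, total symmetry gives $\<K_{e_j}e_i,e_i\>=\<K_{e_i}e_i,e_j\>=0$. Consequently
\[
K_v(\bar x)=\sum_{i=1}^m\kappa_i\<e_i,v\>\,e_ie_i^T,\qquad\kappa_i\neq0 .
\]
Near $\bar x$ we use the coordinates $u_i(y)=\kappa_i\<e_i,y\>/\<\bar x,y\>$ for $1\le i\le m$. We put $u_0=0$ and $|u|=\max|u_i|$. Since $\bar x$ is a Lebesgue point, Morrey's inequality gives
\begin{equation}\label{taylor}
H(y)-H(\bar x)=\sum_iu_i(y)\,e_ie_i^T+o(|u(y)|).
\end{equation}

\begin{lemm}\label{type}
As $\e\to0$, uniformly for $t>0$ and $|u(x)|,|u(y)|\le(m+2)\e$,
\[
t^{-1}\log\|M_t(y,x)\|\le\max_{0\le j\le m}\big(u_j(y)-u_j(x)\big)+o(\e).
\]
\end{lemm}

\begin{proof}
Take any $\e_k\to0$, any $t_k>0$, and any nonzero real solutions $z_k$ of $dz=t_kKz$. On the cube $|\xi|\le m+2$, define
\[
h_k(\xi)=\frac1{t_k\e_k}\log\frac{|z_k|(u=\e_k\xi)}{|z_k(\bar x)|}.
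\]
With $\hat z_k=z_k/|z_k|$, we have $d\log|z_k|=t_k\<K\hat z_k,\hat z_k\>$. Hence
\[
dh_k=\sum_{j=1}^m\<\hat z_k,e_j\>^2d\xi_j+o(1)\quad\text{in }L^p .
\]
A subsequence therefore converges uniformly, and weakly in $W^{1,p}$, to a function $h$. Its differential lies almost everywhere in the convex hull of $0,d\xi_1,\dots,d\xi_m$. So $h(\xi')-h(\xi)\le\max_{0\le j\le m}(\xi'_j-\xi_j)$, where $\xi_0=\xi_0'=0$. The lemma follows by contradiction.
\end{proof}

For small $\e$, put $v_i=u_i-i\e$ for $0\le i\le m$, and let $Q=\{|v_i|\le\e\text{ for all }i\}\subset S$.

\begin{prop}\label{pair}
For all small $\e$ there are $x_\e\in Q$, $y_\e\in S\setminus Q$ and $c_\e\in\R$ such that $v(x_\e)=o(\e)$ and
\[
M_t(y_\e,x_\e)=e^{c_\e t}I\qquad\text{for all }t\in\mathbb C .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a basis of solutions.} For $i\ge1$, let $q_i$ be the point with $v_i=-2\e$ and all other $v_j=0$. Let $q_0$ be the point with $v_1=\dots=v_m=2\e$. For $y\in Q$, the maximum over $j$ of $v_j(y)-v_j(q_i)$ is attained at $j=i$. Set
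\[
z_i(y)=e^{tv_i(q_i)}M_t(y,q_i)e_i,\qquad Z=(z_0,\dots,z_m).
\]
Lemma \ref{type} gives $\nu(z_i(y))\le v_i(y)+o(\e)$ on $Q$.

Compute $\det Z(y)$ in the basis $(e_i)$. It equals $1$ at $t=0$. It has modulus at most $1$ on $i\R$, because the columns are unit vectors there. By \eqref{taylor}, its derivative at $t=0$ is
\[
\sum_i\Big(v_i(q_i)+\<(H(y)-H(q_i))e_i,e_i\>\Big)=\sum_iv_i(y)+o(\e).
\]
Now (E2) gives $\nu(\det Z(y))\ge\sum v_i(y)-o(\e)$. By Cramer's rule, the matrix $Z(y)\operatorname{diag}(e^{-tv_i(y)})$ and its inverse both have $\nu\le o(\e)$.

For $y\in S$ and $a\in\mathbb F^n\setminus\{0\}$, define $N_y(a)=\nu(Z(y)a)$. We have shown that, uniformly in $a$,
\begin{equation}\label{N}
N_y(a)=\max_j\big(\nu(a_j)+v_j(y)\big)+o(\e)\qquad(y\in Q).
\end{equation}
Also $Z(y)=M_t(y,y')Z(y')$. So Lemma \ref{basic} (ii) gives $|N_y(a)-N_{y'}(a)|\le C|y-y'|^\theta$ on all of $S$.

\emph{Step 2: the functions $r_i$.} Let $A_i$ be the set of $a\in\mathbb F^n$ such that $\nu(a)=0$ and $i$ is the largest index with $\nu(a_i)=0$. Define
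\[
r_i(y)=\inf_{a\in A_i}N_y(a),\qquad 0\le i\le m .
\]
By \eqref{N}, $r_i=v_i+o(\e)$ on $Q$. By Step 1, $r_i$ is finite and continuous on $S$. We claim that
\begin{equation}\label{eq}
r_0(y)=\dots=r_m(y)=c\quad\Longrightarrow\quad N_y=\nu+c .
\end{equation}
For $a\ne0$, the vector $e^{-t\nu(a)}a$ lies in some $A_i$. Hence $N_y(a)\ge\nu(a)+c$.

Conversely, given $\eta>0$, choose $a^{(i)}\in A_i$ with $N_y(a^{(i)})\le c+\eta$. Let $B$ be the matrix with these columns. Its entries have $\nu\le0$, with equality on the diagonal and strict inequality below it. Thus $\nu(\det B)=0$ and $\nu(B^{-1})\le0$. Expanding $a$ in the columns of $B$ gives $N_y(a)\le\nu(a)+c+\eta$. This proves \eqref{eq}.

\emph{Step 3: the degree.} Consider $\rho=(r_1-r_0,\dots,r_m-r_0):S\to\R^m$. On $Q$ it equals $v+o(\e)$. So it has no zero on $\partial Q$, and its degree over $0$ in the interior of $Q$ is $\pm1$. Its degree on the closed manifold $S$ is zero. Hence $\rho$ has a zero $x_\e\in Q$, necessarily with $v(x_\e)=o(\e)$, and a zero $y_\e\notin Q$.

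By \eqref{eq}, $N_{y_\e}=N_{x_\e}+c_\e$ for some $c_\e\in\R$. Therefore $P(t)=e^{-c_\e t}M_t(y_\e,x_\e)$ preserves $\nu$ on $\mathbb F^n$. In particular, $\nu(P)\le0$ and $\nu(P^{-1})\le0$. Lemma \ref{basic} (i) gives $P(-t)^T=P(t)^{-1}$. By (E1), $P$ is constant, and $P(0)=I$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Differentiating at $t=0$ gives $H(y_\e)-H(x_\e)=c_\e I$. Along a sequence $\e\to0$, we may thus assume that $y_\e\to\bar y$ and $c_\e\to c$. Then
\begin{equation}\label{limit}
M_t(\bar y,\bar x)=e^{ct}I .
\end{equation}

We first check that $\bar y\ne\bar x$. Otherwise we may apply \eqref{taylor} to $H(y_\e)-H(x_\e)=c_\e I$. The $e_0$ entry shows that $c_\e=o(|u(y_\e)|+\e)$. The other diagonal entries then show that $u(y_\e)-u(x_\e)=o(|u(y_\e)|+\e)$. This forces $v(y_\e)=o(\e)$, which contradicts $y_\e\notin Q$.

Next we locate $\bar y$. Put $\beta=c_\e-c$. Composing transports gives
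\[
M_t(y_\e,\bar y)=e^{\beta t}M_t(x_\e,\bar x).
\]
Consider $\varphi(t)=M_t(y_\e,\bar y)\bar y-\bar y$. On $i\R$ it is bounded by $2|y_\e-\bar y|$, by Lemma \ref{basic} (iv). By Lemma \ref{type} and Lemma \ref{basic} (i), both $\varphi(t)$ and $\varphi(-t)$ have $\nu\le\alpha:=|\beta|+C\e$. Hence \eqref{PL} gives $|\varphi(t)|\le2|y_\e-\bar y|e^{\alpha|\Re t|}$. Cauchy's estimate on the circle of radius $1/\alpha$ yields $|\varphi'(0)|=o(\alpha)$.

On the other hand, with $L=\sum_ii\,e_ie_i^T$, formula \eqref{taylor} gives
\[
\varphi'(0)=\beta\bar y+\e L\bar y+o(\e).
\]
It follows that $\beta=O(\e)$, and then that $\bar y$ is an eigenvector of $L$. The eigenvalues of $L$ are simple, so $\bar y=-\bar x$ or $\bar y=\pm e_i$ for some $i\ge1$.

From \eqref{convex} and \eqref{limit} we also have
\begin{equation}\label{bound}
\<M_t(w,\bar x)\bar y,w\>\le e^{ct}\qquad(w\in S,\ t\in\R).
\end{equation}
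We now exclude each possibility.

\smallskip
\emph{Case 1: $\bar y=\pm e_i$ and $c\ne0$.} As a function of $w$, the left side of \eqref{bound} vanishes at $\bar x$ and has gradient of length one there. By \eqref{grad}, $1\le C(1+|t|)^{1/\theta}e^{ct}$. This fails as $ct\to-\infty$.

\smallskip
\emph{Case 2: $\bar y=\pm e_i$ and $c=0$.} Put $a=\bar y-\bar x$, and let $t$ be imaginary. Since $\Psi_t(\bar y)=\Psi_t(\bar x)$,
\[
\Psi_t(\bar x)a=X_t(\bar y)-X_t(\bar x)=\int_0^1\Psi_t(\bar x+\tau a)a\,d\tau .
\]
The left side and all values of the integrand have length $|a|$. So they are all equal. Differentiating at $t=0$ gives $(H(\bar x+\tau a)-H(\bar x))a=0$. By \eqref{taylor}, the left side is $\tau\kappa_ie_i+o(\tau)$, a contradiction.

\smallskip
\emph{Case 3: $\bar y=-\bar x$.} Choose $\varsigma=\pm1$ with $\varsigma c\le0$. For $\varsigma t\ge0$, \eqref{convex} and \eqref{bound} give $|\<M_t(w,\bar x)\bar x,w\>|\le1$ on $S$. By \eqref{grad}, $|M_t(w,\bar x)\bar x|$ grows at most polynomially on this half-line. Apply (E2) to $\<M_{\varsigma t}(w,\bar x)\bar x,\bar x\>$. With $\tilde H=H-H(\bar x)$, we obtain
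\begin{equation}\label{sign}
\varsigma\<\tilde H(w)\bar x,\bar x\>\le0\qquad\text{for all }w .
\end{equation}

The function $\tilde P(w)=\frac12\<\tilde H(w)w,w\>$ has gradient $\tilde H(w)w$ and Hessian $\tilde H$. Take $w=\bar x+\xi$ with $\xi=\tau e_1$. Integrating \eqref{taylor} along the segment gives, up to errors $o(\tau^3)$,
\[
\<\tilde H\xi,\xi\>=\kappa_1\tau^3,\qquad \<\tilde Hw,\xi\>=\tfrac12\kappa_1\tau^3,\qquad \tilde P=\tfrac16\kappa_1\tau^3 .
\]
Therefore
\[
\<\tilde H\bar x,\bar x\>=2\tilde P-2\<\tilde Hw,\xi\>+\<\tilde H\xi,\xi\>=\tfrac13\kappa_1\tau^3+o(\tau^3).
\]
This changes sign with $\tau$, which contradicts \eqref{sign}.

\smallskip
We conclude that $K=0$. Hence $g$ is constant and $F$ is Euclidean.\qed

\section{Curvature pinching and eigenvalue pinching}\label{sec5}

We return to the original linear coordinates, with $F$ smooth and $t$ real. For any torsion-free connection $D$ and any vector field $W$, the Bochner formula of \cite[Section 3]{LX} reads
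\[
\operatorname{div}^D\big(D_WW-(\operatorname{div}^DW)W\big)=\tr(DW\circ DW)-(\operatorname{div}^DW)^2+Ric^D(W,W).
\]
Take $D=\nabla^t$ and $W=\nabla f$. Then $DW=\nabla^2f-t\,\CC(\nabla f)$ is symmetric. Since $\mu_t$ is parallel, divergences integrate to zero against $\mu_t$. Thus $\Delta_t$ is self-adjoint in $L^2(\mu_t)$, and
\begin{equation}\label{reilly}
\int_\Sigma\Big[(\Delta_tf)^2-|\nabla^t\nabla f|^2-Ric^t(\nabla f,\nabla f)\Big]d\mu_t=0 .
\end{equation}

\begin{lemm}\label{almost}
Assume $Ric^t\ge(m-1-\delta)\sigma$, where $0<\delta\le\frac12$. Let $\Delta_tf=-\lambda f$, with $0<\lambda\le m+\delta$ and $\int f^2d\mu_t=1$. Then the $\R^n$-valued function $z=\nabla f+fy$ on $\Sigma$ satisfies
\[
\int_\Sigma|D^tz|^2d\mu_t\le2(m+1)\delta .
\]
\end{lemm}

\begin{proof}
Formula \eqref{reilly} and the inequality $|\nabla^t\nabla f|^2\ge(\Delta_tf)^2/m$ give the Lichnerowicz bound $\lambda\ge m(m-1-\delta)/(m-1)\ge1$. By \eqref{gauss}, $D^t_Xz=\nabla^t_X\nabla f+fX$. Using \eqref{reilly} again,
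\[
\int_\Sigma|D^tz|^2d\mu_t\le\lambda^2-(m-1-\delta)\lambda-2\lambda+m=(\lambda-m)(\lambda-1)+\delta\lambda\le2\delta\lambda .\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem \ref{pinch}.}
Suppose the statement fails for a sequence $F_k$ with $\delta_k\to0$. We may assume that the same alternative holds for all $k$. After linear changes of coordinates, $g_k=I$ at some point.

Along a unit speed curve in $\Sigma_k$, we have $|\frac d{ds}\log g_k(a,a)|\le2\Lambda$ for every constant vector $a\ne0$. Hence $e^{-2\Lambda^2}I\le g_k\le e^{2\Lambda^2}I$. It follows that the $g_k$ are uniformly Lipschitz on $S$, and that the radial projections $S\to\Sigma_k$ are uniformly bi-Lipschitz.

Along a subsequence, $g_k$ converges uniformly to the Hessian metric $g$ of a $C^{2,1}$ Minkowski norm, and $\G_k\to\G$ weakly-$*$ in $L^\infty(S)$. It suffices to show that $R=0$. Theorem \ref{main} then makes $g$ constant, which is a contradiction.

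In case (i), $R_k=\frac12d\G_k$ tends to zero in $L^1_{loc}$. It also tends to $\frac12d\G=R$ in distributions. So $R=0$.

In case (ii), take orthonormal eigenfunctions for the first $n$ nonzero eigenvalues. Let $z_{k,1},\dots,z_{k,n}$ be the corresponding functions of Lemma \ref{almost}, regarded as functions on $S$. They satisfy
\[
\int g_k(z_{k,a},z_{k,b})\,d\mu_t=(1+\lambda_a)\delta_{ab},\qquad dz_{k,a}+(1-t)\G_kz_{k,a}\to0\ \text{ in }L^2 .
\]
So they are bounded in $W^{1,2}$. Along a subsequence they converge in $L^2$ to linearly independent solutions of $dz+(1-t)\G z=0$.

Every nonzero solution satisfies $|dz|\le C|z|$. Hence $\log(|z|+\eta)$ is Lipschitz uniformly in $\eta>0$, so $z$ is Lipschitz and has no zeros. The $n$ limits therefore form an invertible Lipschitz matrix $Z$ with $(1-t)\G=-dZ\,Z^{-1}$. Thus $R^t=0$. Since $t\ne\pm1$, formula \eqref{Rt} gives $R=0$.\qed

\section{Appendix: Proof of Proposition \ref{curv}}

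The matrix $g^{-1}$ is bounded and lies in $W^{1,p}_{loc}$ with $p>2$. So the product rule applies to $g^{-1}dg$, and it gives
\[
d\G=-\tfrac12g^{-1}dg\wedge g^{-1}dg=-2\,\G\wedge\G .
\]
Therefore
\[
R^t=(1-t)\,d\G+(1-t)^2\,\G\wedge\G=-(1-t^2)\,\G\wedge\G .
\]
Setting $t=0$ gives the formulas for $R$.

Now let $F$ be smooth. Since $\G y=0$, we have $D^t_Xy=X$, and $\G_XY$ is $g$-orthogonal to $y$. For $Y$ tangent to $\Sigma$, differentiating $dE(Y)=0$ gives $g(d_XY,y)=-\sigma(X,Y)$. As $D^t=D^0-t\G$, this proves \eqref{gauss}.

By \eqref{gauss}, the curvature of $\nabla^t$ is
\[
\sigma(Y,Z)X-\sigma(X,Z)Y+(1-t^2)R(X,Y)Z .
\]
Taking traces and comparing with $t=0$ gives the formula for $Ric^t$.

Finally, $\nabla^t_X(dv_\sigma)=t\,(\tr\G_X)\,dv_\sigma$ and $\tr\G_X=\frac12X(\log\det g)$. Hence $\mu_t$ is parallel.\qed

\begin{thebibliography}{99}
\bibitem{AN} S. Amari and H. Nagaoka, \emph{Methods of Information Geometry}, Amer. Math. Soc., 2000.
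\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{Br} F. Brickell, \emph{A theorem on homogeneous functions}, J. London Math. Soc. 42 (1967), 325--329.
\bibitem{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.
\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.
\bibitem{Fi} \emph{Flat Hessian metrics of Minkowski norms at finite regularity}, preprint, arXiv:2612.14765.
\bibitem{GI} O. Goldman and N. Iwahori, \emph{The space of $p$-adic norms}, Acta Math. 109 (1963), 137--177.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{La} D. Laugwitz, \emph{Differentialgeometrie in Vektorr\"aumen}, Vieweg, 1965.
\bibitem{LX} J. Li and C. Xia, \emph{An integral formula for affine connections}, J. Geom. Anal. 27 (2017), 2539--2556.
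\bibitem{LL} M. Li and K. Liu, \emph{Fibrewise real-analytic Landsberg metrics in dimension at least four are Berwald}, arXiv:2611.05067.
\bibitem{MM} M. Marcus and V. J. Mizel, \emph{Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems}, Bull. Amer. Math. Soc. 79 (1973), 790--795.
\bibitem{Ma} S. Mardare, \emph{On systems of first order linear partial differential equations with $L^p$ coefficients}, Adv. Differential Equations 12 (2007), 301--360.
\bibitem{Mi} E. Milman, \emph{Centro-affine differential geometry and the log-Minkowski problem}, J. Eur. Math. Soc. 27 (2025).
\bibitem{Pe} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. 138 (1999), 1--21.
\bibitem{Sm} \emph{Rigidity of Minkowski norms with flat Hessian metrics}, preprint, arXiv:2612.09426.
\bibitem{Sc} R. Schneider, \emph{\"Uber die Finslerr\"aume mit $S_{ijkl}=0$}, Arch. Math. 19 (1968), 656--658.
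\bibitem{XM} M. Xu and V. S. Matveev, \emph{Proof of Laugwitz conjecture and Landsberg unicorn conjecture for Minkowski norms with $SO(k)\times SO(n-k)$-symmetry}, arXiv:2007.15888.
\end{thebibliography}

\end{document}
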